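\documentclass[english]{lipics-v2021}

\title{Linear time single-source shortest paths in all graph classes with small separators}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\newcommand{\tw}{\operatorname{tw}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\cP}{\mathcal{P}}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{openproblem}[theorem]{Open Problem}
\nolinenumbers

\begin{document}
\maketitle

\begin{abstract}
Gudmundsson, Sha and Wong (2026) computed single-source shortest paths in linear time in Euclidean graph classes that have small separators and meet several further criteria. We show that the existence of the separators suffices. If every $k$-vertex subgraph of a directed graph with non-negative real weights has a balanced separator of size $O(k^{1-\varepsilon})$, then shortest paths can be computed in deterministic linear time, with no geometry and no separator algorithm supplied. With randomization, separators of size $O(k/\log^{\gamma}k)$ suffice, for an absolute constant~$\gamma$. The same statement for $\gamma\le 1/2$ would improve the best known running time for arbitrary sparse directed graphs.
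\end{abstract}

\section{Introduction}
The single-source shortest path (SSSP) problem asks for the distances from one vertex to all others in a directed graph with non-negative real edge weights. With Fibonacci heaps~\cite{FT}, Dijkstra's algorithm takes $O(m+n\log n)$ time for $n$ vertices and $m$ edges. No linear time algorithm is known for sparse graphs in general.

Small separators help. Frederickson~\cite{Fre87} used them to obtain $O(n\sqrt{\log n})$ time in planar graphs. Henzinger, Klein, Rao and Subramanian (HKRS)~\cite{HKRS} reached linear time by relaxing edges in an order guided by a \emph{recursive division}. Tazari and M\"uller-Hannemann~\cite{TM} extended this to all proper minor-closed classes. Both constructions of the division contract edges, and rely on the contracted graphs staying in the class.

Gudmundsson, Sha and Wong~\cite{GSW} asked which other classes admit a linear time algorithm. They gave one for Euclidean graph classes under four criteria: (I)~separators of size $O(n^{1-1/d})$ can be found in linear time; (II)~certain contractions of the graph are sparse; (III)~the separators come from random closed surfaces that cut few objects in expectation; (IV)~the class is closed under subgraphs. Their algorithm is randomized and reads the geometric representation. The following question remains.

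\begin{openproblem}\label{op1}
Does every subgraph-closed class with separators of size $O(n^{1-\varepsilon})$ admit a linear time SSSP algorithm?
\end{openproblem}

These are exactly the subgraph-closed classes of polynomial expansion~\cite{DN}. One may also ask whether a polynomial saving in the separator size is needed at all.

\begin{openproblem}\label{op2}
How close to $n$ can the separator size be, if SSSP is to take linear time?
\end{openproblem}

\subsection{Our contribution}
We consider two \textbf{criteria} on the underlying undirected graph, for fixed constants $c$, $\varepsilon\in(0,1)$ and $\gamma$.
\begin{description}
\item[(P)] Every subgraph with $k\ge2$ vertices has a balanced separator of size at most $ck^{1-\varepsilon}$.
\item[(L)] Every subgraph with $k\ge2$ vertices has a balanced separator of size at most $ck/\log^{\gamma}k$.
\end{description}
Our main result, Theorem~\ref{thm:main}, is that SSSP takes \emph{deterministic} $O(n)$ time under (P), and \emph{expected} $O(n)$ time under (L) for an absolute constant $\gamma$. The input is just the weighted graph, and its degrees may be unbounded.

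The first statement answers Open Problem~\ref{op1}. It removes criteria (II) and (III), the algorithmic half of criterion (I), the geometry and the randomness from the SSSP theorem of~\cite{GSW}. Unlike that paper, we do not track how the constant factor depends on the class.

The second statement makes progress on Open Problem~\ref{op2}, but does not determine the best exponent. Our $\gamma$ is large and we have not optimized it. In Section~\ref{sec:exponent} we show that every $\gamma>2$ suffices if the unweighted graph may be preprocessed. We also show that $\gamma\le1/2$ would give a faster algorithm than is known for arbitrary sparse directed graphs.

\subsection{Techniques}
We keep the plan of~\cite{Fre87,HKRS}: build ever smaller contracted graphs, divide them in reverse order, and relax edges along the resulting recursive division. Each part needs a new argument.

\subparagraph*{Contraction.} Contracting connected clusters reduces the number of vertices, but need not reduce the number of edges. For example, a $z\times z\times 2$ grid contracts to $K_{z,z}$. We therefore also delete edges that have short detours, and we make sure that no vertex lies on the detours to too many others. The ingredients are ball growing~\cite{Awe}, one edge per adjacent cluster as in spanners~\cite{BS}, merging of twins as in~\cite{RW}, and an inequality of Chiba and Nishizeki~\cite{CN}.

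\subparagraph*{Division.} Under (P), the contracted graphs are small enough that we can afford a general-purpose expander decomposition. Under (L) they are not, so we decompose a random sample of the edges. The difficulty is to place the unsampled edges at vertices of high degree. We first split these vertices into layers, so that every edge can follow one of a few small clusters.

\subparagraph*{Edge relaxation.} The analysis of HKRS requires the saving in boundary size at each level to exceed both the boundary size of a region one level down and the logarithm of the region size one level up. Criterion (L) cannot provide both. We modify their algorithm so that the first requirement disappears, and so that only the total boundary size of each level matters.

\subsection{Related work}
For arbitrary directed graphs, Duan et al.~\cite{DMMSY,DMSY} broke the sorting barrier. The best bound we know for $m=O(n)$ is $O(n\sqrt{\log n}(\log\log n)^{1/4})$, due to Grishin and Zabokritskiy~\cite{GZ}; see also Cai~\cite{Cai}. For undirected graphs, Gholami and Hajiaghayi~\cite{GH} obtain $O(m+n\log\log\log n)$ expected time, and Thorup~\cite{Tho} obtains linear time for integer weights. Eppstein, Goodrich and Strash~\cite{EGS} give a randomized linear time algorithm for plane drawings with sufficiently few crossings.

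Separators can be found in linear time in minor-free graphs~\cite{RW,WN11,BKLLM,LS}. Wulff-Nilsen~\cite{WN14} gives superlinear algorithms for graphs that only exclude shallow minors.

\subsection{Paper organization}
Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:main} proves the main theorem. Section~\ref{sec:classes} applies it to specific classes, and Section~\ref{sec:exponent} discusses the exponent $\gamma$.

\section{Preliminaries}\label{sec:prelim}
Weights are only added and compared. All other data are kept in words of $O(\log n)$ bits. Logarithms are binary. We first discard loops, all but the lightest of parallel arcs, and the vertices unreachable from the source. From then on $G$ is the underlying simple undirected graph, which is connected, and $m$ is its number of edges. We compute distances; a search along the tight arcs then gives a shortest path tree.

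We write $|H|$ for the number of edges of $H$. The \emph{density} of $H$ is $|H|/|V(H)|$. A \emph{balanced separator} of a $k$-vertex graph is a vertex set whose removal leaves components of at most $2k/3$ vertices. Any other constant balance can be improved to $2/3$ by repetition.

\begin{definition}[division]
A \emph{division} $\cP$ of a graph $H$ without isolated vertices is a partition of its edges into \emph{regions}. A region is identified with the subgraph it forms. If $\lambda(v)$ regions contain the vertex $v$, the \emph{overlap} of $\cP$ is $\ov(\cP)=\sum_v(\lambda(v)-1)$.
\end{definition}

Dividing a region further adds the overlap of its division to the total.

\begin{observation}\label{obs:connected}
If $H[B]$ is connected, at most $1+\sum_{y\in B}(\lambda(y)-1)$ regions meet $B$.
\end{observation}
Indeed, $B$ can be ordered so that each vertex after the first shares an edge, and hence a region, with an earlier one.

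\begin{definition}[recursive division]
A \emph{recursive division} with positive integer \emph{scales} $\tau_1<\dots<\tau_h$ is a sequence of divisions $\cP_1,\dots,\cP_h$. Each refines the next, $\cP_h$ has a single region, and each region of $\cP_i$ has at most $2^{\tau_i}$ edges. It is stored as a tree whose nodes at \emph{level} $i$ are the regions of $\cP_i$.
\end{definition}

A minor has \emph{depth} $\rho$ if its branch sets have radius at most $\rho$. A depth-$\rho_1$ minor of a depth-$\rho_2$ minor has depth $\rho$, where $2\rho+1=(2\rho_1+1)(2\rho_2+1)$. Let $\nabla(\rho)$ be the largest density of a depth-$\rho$ minor of $G$. Treewidth, written $\tw$, does not increase under taking minors. We cite three facts.

\begin{fact}[\cite{RS2,RS10}]\label{fact:tw}
The vertices of a $u$-vertex graph $H$ can be partitioned into $S,U_1,U_2$, with $|S|\le\tw(H)+1$, with $|U_1|,|U_2|\le 2u/3$, and with no edge between $U_1$ and $U_2$. If $|H|\ge2$, then $H$ has a division into two regions of at most $2|H|/3$ edges each, with overlap at most $\tw(H)+1$.
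\end{fact}

\begin{fact}[\cite{CC}]\label{fact:cc}
For an absolute constant $\kappa$, every graph of treewidth $w\ge2$ has a subgraph of maximum degree at most $3$ and treewidth $\Omega(w/\log^{\kappa}w)$.
\end{fact}

The \emph{volume} of a vertex set is the sum of its degrees. A graph has \emph{conductance} at least $\phi$ if every set with at most half the total volume is left by at least $\phi$ times its volume in edges.

\begin{fact}[expander decomposition]\label{fact:ed}
Given a graph $H$ with at most $k$ edges and no isolated vertices, and $\beta\in(0,1]$, one can partition $V(H)$ in $O(|H|\,\omega(k))$ time so that at most $\beta|H|$ edges join different parts and every part induces a graph of conductance at least $\beta/\omega(k)$. Here $\omega\ge1$ is non-decreasing, and
\begin{enumerate}[(i)]
\item $\omega(k)=k^{o(1)}$ for a deterministic algorithm~\cite[Corollary~7.7]{CGLNPS};
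\item $\omega(k)=\log^{O(1)}k$ for an algorithm that succeeds with probability at least $1/2$~\cite[Theorem~8.1]{LNPS}.
\end{enumerate}
\end{fact}
It is important below that these running times do not depend on $\beta$.

\section{The main theorem}\label{sec:main}
In this section $G$ satisfies (P) or (L). Under (P), let $g(u)=u^{\varepsilon}$ and use Fact~\ref{fact:ed}(i). Under (L), let $g(u)=\log^\gamma u$ and use Fact~\ref{fact:ed}(ii). To specify $\gamma$, fix an integer $a$ such that, in Fact~\ref{fact:ed}(ii), $\omega(k)\log k\le t^a$ whenever $t\ge2$ and $k\le 2^{2t^2}$. We take the absolute constant
\[\gamma=\max\{\kappa+11,\ 17(a+8)+1\}.\]
Hidden constants and the phrase ``sufficiently large'' may depend on $c$ and $\varepsilon$.

Call a graph \emph{$W$-thin} if, for all $u\ge2$, each subgraph $H$ with at most $u$ vertices has $\tw(H)+1\le cWu/g(u)$. Removing separators recursively shows that such a subgraph of $G$ has treewidth $O(u/g(u))$, since the separator sizes along a branch of the recursion sum to $O(u/g(u))$. So after enlarging $c$ we may assume that $G$ is $1$-thin.

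Subgraphs and disjoint unions of $W$-thin graphs are $W$-thin. A minor of a $W$-thin graph with branch sets of at most $z$ vertices is $zW$-thin, since $g$ is increasing.

Section~\ref{ssec:contract} constructs the contracted graphs and Section~\ref{ssec:divide} divides thin graphs. Section~\ref{ssec:rec} combines these into a recursive division, and Section~\ref{ssec:relax} uses it to compute distances.

\subsection{The contracted graphs}\label{ssec:contract}
We first bound the density of shallow minors. Under (P) this is a theorem of Dvo\v{r}\'ak and Norin~\cite{DN}. The proof below follows theirs, with Fact~\ref{fact:cc} used as by Esperet and Raymond~\cite{ER}.

\begin{lemma}\label{lem:density}
For $\rho\ge2$, we have $\nabla(\rho)\le\rho^{O(1)}$ under (P) and $\nabla(\rho)\le2^{O(\rho^{1/9})}$ under (L). In particular $m=O(n)$.
\end{lemma}
\begin{proof}
Let $H$ be a depth-$\rho$ minor with $u$ vertices. A subgraph of $H$ of maximum degree at most $3$ is a minor of a subgraph of $G$ with at most $(3\rho+1)u$ vertices, since each branch set needs only three paths from its centre. By Fact~\ref{fact:cc}, $\tw(H)+1=O(\rho u\log^\kappa u/g(u))$. This is at most $u/(10\log^2u)$ for all $u\ge u_0$, where $u_0=\rho^{O(1)}$ under (P) and $\log u_0=O(\rho^{1/9})$ under (L).

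While a graph has $u\ge u_0$ vertices, use Fact~\ref{fact:tw} to replace it by its subgraphs induced on $U_1\cup S$ and $U_2\cup S$. Each has at most $0.77u$ vertices, and together they have at most $(1+1/(10\log^2u))u$. Along any branch the sizes fall geometrically, so the product of these factors is $O(1)$. The final graphs therefore have $O(|V(H)|)$ vertices in total. They cover all edges of $H$, and each has density less than $u_0$.
\end{proof}

Given a map $\varphi\colon E(F)\to E(F')$ and a division of $F'$, the non-empty preimages of the regions form a division of $F$, which we call the \emph{pull-back}.

\begin{lemma}\label{lem:contract}
Let $Z\ge K\ge2$ be integers and $\rho=K\lceil\log Z\rceil$. Let $F$ be a connected graph with $M>Z^2$ edges whose depth-$(3\rho+1)$ minors have density at most $Z/K$. In $O(M)$ time we can compute a connected graph $F'$ and a map $\varphi\colon E(F)\to E(F')$ such that
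\begin{enumerate}[(a)]
\item $F'$ is a depth-$\rho$ minor of $F$ with branch sets of at most $Z$ vertices;
\item $|F'|\le72M/K$;
\item every edge of $F'$ has at most $Z^5$ preimages;
\item pulling back a division of $F'$ multiplies its overlap by at most $Z^5$.
\end{enumerate}
\end{lemma}
\begin{proof}
We partition $V(F)$ into \emph{cores} and \emph{cells}, contract them, and then delete edges.

\emph{Step 1: cores and cells.} Every vertex of degree greater than $Z$ is a core by itself. While some vertex is unassigned, run a breadth-first search from it among the unassigned vertices, with balls $N_0\subseteq N_1\subseteq\cdots$. As soon as $Z$ vertices have been discovered, stop and make them a core. If before that we complete a ball with $|N_{j+1}|\le(1+1/K)|N_j|$, stop and make $N_j$ a cell.

Since $(1+1/K)^K\ge2$, all these sets have radius at most $\rho$. Each search scans only the adjacency lists of vertices that it assigns, so the total time is $O(M)$. As $|V(F)|\le2M$, there are at most $4M/Z$ cores.

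Contract the cores and cells to get a simple graph $Q$, and write $\deg$ for degrees in $Q$. Since $M>Z^2$, $Q$ has at least two vertices. A cell has degree at most $Z^2$. A cell $N_j$ is adjacent to at most $|N_j|/K$ later cells, because each of them meets $N_{j+1}\setminus N_j$. So at most $2M/K$ edges of $Q$ join two cells.

\emph{Step 2: owners.} If a cell is adjacent to a core, its \emph{owner} is an adjacent core of least degree, and the edge between them is its \emph{owner edge}. For a core $x$, let $T(x)$ be the set of other cores that are adjacent to a cell owned by $x$. Then $\deg x\le\deg y$ for all $y\in T(x)$.

For the analysis, contract every owned cell into its owner and delete the other cells. The result $Q^*$ is a depth-$(3\rho+1)$ minor of $F$, so it has at most $(Z/K)(4M/Z)=4M/K$ edges. It contains all edges of $Q$ between cores, and the edge $xy$ whenever $y\in T(x)$. Hence $\sum_x|T(x)|\le8M/K$. All subgraphs of $Q^*$ have density at most $Z/K$, so $Q^*$ has an orientation with out-degrees at most $2Z/K$. As in~\cite{CN}, charging each edge to its tail gives
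\[
\sum_x|T(x)|\deg x\le2\sum_{xy\in E(Q^*)}\min\{\deg x,\deg y\}\le\frac{4Z}{K}\sum_x\deg x\le\frac{8MZ}{K}.
\]
Call $x$ \emph{overloaded} if $|T(x)|>Z^3$. Overloaded cores own at most $8M/(KZ^2)$ cells, and these cells have at most $8M/K$ edges in $Q$.

\emph{Step 3: deleting edges.} For each core $x$ that is not overloaded and each $y\in T(x)$, choose one cell $C_{xy}$ that is owned by $x$ and adjacent to $y$. Delete the edge $Cy$ for every other such cell $C$. The detour $C,x,C_{xy},y$ survives, so the graph stays connected.

The surviving edges other than owner edges number at most $(2+4+8+8)M/K=22M/K$. The four terms count edges between cells, edges between cores, the edges $C_{xy}y$, and edges at cells with an overloaded owner. Call a cell \emph{pendant} if its owner edge is its only surviving edge. At most $44M/K$ owned cells are not pendant.

Group the pendant cells of each core into batches of $Z$ cells, with at most one smaller batch per core, and identify each batch to one vertex. There are at most $6M/Z\le6M/K$ batches. The resulting graph is $F'$, and (b) follows from $22+44+6=72$. Identifying a batch has the same effect as deleting all but one of its cells, which gives (a). Steps 2 and 3 take $O(M)$ time by bucket sorting.

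\emph{Step 4: the map.} Let $[v]$ be the vertex of $F'$ that represents the core, cell or batch of $v$. Define $\varphi(uv)$ as follows.
\begin{itemize}
\item If $u$ and $v$ lie in the same core or cell, take any edge at $[u]$.
\item If $uv$ corresponds to a surviving edge of $Q$, take $[u][v]$.
\item If $uv$ corresponds to a deleted edge $Cy$ with $u\in C$, take $[u]x$, where $x$ owns $C$.
\end{itemize}
If both $u$ and $v$ have degree greater than $Z$ in $F$, then $\varphi(uv)=[u][v]$, and this determines $uv$. Otherwise $\varphi(uv)$ is incident with $[w]$ for some end $w$ of degree at most $Z$. A vertex of $F'$ represents at most $Z^2$ vertices. So an edge has at most $2Z^3+1\le Z^5$ preimages, which is (c).

For $v$ in a cell, let $B_v=\{[v]\}$. For $v$ in a core $y$, let $B_v$ consist of $y$ together with $x$ and $C_{xy}$, for every $x$ that is not overloaded and has $y\in T(x)$. Then $B_v$ is connected in $F'$, and $\varphi$ sends every edge at $v$ to an edge that meets $B_v$.

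A vertex of $F'$ equals $[v]$ for at most $Z^2$ vertices $v$. Beyond these, a core lies in at most $Z^3\cdot Z$ sets $B_v$ and a cell in at most $Z^2\cdot Z$. So every vertex of $F'$ lies in at most $Z^5$ sets $B_v$. By Observation~\ref{obs:connected}, $v$ lies in at most $1+\sum_{y\in B_v}(\lambda(y)-1)$ regions of a pull-back, where $\lambda$ refers to the division of $F'$. Summing over $v$ gives (d).
\end{proof}

We now iterate. Under (P), choose an integer $p\ge1$ with $\nabla(\rho)\le\rho^p$ for all $\rho\ge2$, and put $\xi=4p+2$. Let $q_1$ be a sufficiently large constant power of $4$, and set
\[
q_{j+1}=q_j^2,\qquad K_j=72q_j,\qquad
Z_j=\begin{cases}q_j^{\xi}&\text{under (P)},\\ 2^{\sqrt{q_j}}&\text{under (L)},\end{cases}
\qquad\Lambda_j=(Z_1\cdots Z_j)^5 .
\]
Here $\Lambda_0=1$. Since $Z_{j+1}\ge Z_j^2$, we have $\Lambda_j\le Z_j^{10}$. Let $G_0=G$, and obtain the \emph{contracted graph} $G_j$ by applying Lemma~\ref{lem:contract} to $G_{j-1}$ with parameters $K_j$ and $Z_j$.

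\begin{lemma}\label{lem:sequence}
The graphs $G_j$ with $\Lambda_j\le m$ are well defined and can be computed in $O(m)$ total time. The graph $G_j$ is $\Lambda_j$-thin. If $2\le x\le m$ and $j$ is the largest index with $\Lambda_j\le x$, then $|G_j|=O(m/x^{1/(20\xi)})$ under (P), and $|G_j|=O(m/\log x)$ under (L).
\end{lemma}
\begin{proof}
We check the hypotheses of Lemma~\ref{lem:contract} by induction. By (c), $|G_{j-1}|\ge m/\Lambda_{j-1}\ge Z_j^5$.

Let $\rho_j=K_j\lceil\log Z_j\rceil$. For large $q_1$ we have $6\rho_j+3\le q_j^2$. So a depth-$(3\rho_j+1)$ minor of $G_{j-1}$ is a minor of $G$ of depth at most $\prod_{l\le j}q_l^2\le q_j^4$. By Lemma~\ref{lem:density}, its density is at most $q_j^{4p}$ under (P) and $2^{O(q_j^{4/9})}$ under (L). Both are at most $Z_j/K_j$ for large $q_1$.

Thinness follows from (a). By (b), $|G_j|\le|G_{j-1}|/q_j$, so the total time is $O(m)$.

For the last claim, $x<\Lambda_{j+1}\le Z_{j+1}^{10}$. If $j=0$, then $x=O(1)$. Otherwise $|G_j|\le m/q_j$, and we have $x\le q_j^{20\xi}$ under (P) and $\log x\le10q_j$ under (L).
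\end{proof}

\subsection{Divisions of thin graphs}\label{ssec:divide}
The first algorithm applies under both criteria. Its running time is superlinear.

\begin{lemma}\label{lem:slow}
Let $H$ be $W$-thin with at most $k$ edges. Let $D\ge1$ and $r\ge6D$ satisfy
\[g\bigl(r/(3D)\bigr)>6cWD^2\omega(k).\]
Then $H$ can be divided into regions of at most $r$ edges, with overlap $O(|H|\log k/D)$, in $O(|H|\,\omega(k)\log k)$ time. Under (L) the time is in expectation.
\end{lemma}
\begin{proof}
Suppose $|H|>r$. Let $X$ be the set of vertices of degree greater than $D$. Apply Fact~\ref{fact:ed} with $\beta=1/D$ to $H-X$, ignoring isolated vertices. Add to $X$ one end of every edge between different parts. Then $|X|\le3|H|/D$.

Let $U$ be a connected component of a part, with $u\ge2$ vertices. It has maximum degree at most $D$ and conductance at least $1/(D\omega(k))$. Take $S,U_1,U_2$ from Fact~\ref{fact:tw} for $U$, where $U_1$ has no more volume than $U_2$. If $|S|\le u/6$, then $|U_1|\ge u/6$, so at least $u/(6D\omega(k))$ edges of $U$ leave $U_1$. All of them end in $S$. Whether or not $|S|\le u/6$, we get $|S|\ge u/(6D^2\omega(k))$. Thinness now gives $g(u)\le6cWD^2\omega(k)$, so $u<r/(3D)$.

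Thus every component of $H-X$ is incident with at most $r/3<|H|/3$ edges. Under (L), we check this and the bound on $|X|$, and repeat until both hold.

Treat the edges incident with one component as one item, and each edge inside $X$ as one item. Distribute the items greedily into two regions, each with between $|H|/3$ and $2|H|/3$ edges. They share only vertices of $X$. Recurse on both. There are $O(\log k)$ levels of recursion, each with total overlap at most $3|H|/D$ and total time $O(|H|\,\omega(k))$.
\end{proof}

Under (L), the contracted graphs are too large to absorb the factor $\omega(k)\log k$. The next lemma removes it. The union bound in its proof is the Occam's razor argument of Blumer et al.~\cite{BEHW}.

\begin{lemma}\label{lem:fast}
Assume (L), and let $t$ be a sufficiently large power of $2$. A $t$-thin graph $H$ with $k$ edges, where $2^t<k\le2^{2t^2}$, can be divided in $O(k)$ expected time into regions of at most $2^t$ edges with overlap at most $k/t^5$.
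\end{lemma}
\begin{proof}
Put $z=t^{a+8}$.

\emph{Step 1: layers.} A \emph{hub} is a vertex of degree greater than $z$. A component of $H$ minus the hubs is \emph{small} if it has fewer than $z$ vertices, and \emph{large} otherwise. A \emph{piece} is either a small component together with all its incident edges, or a single edge between two hubs. A piece has at most $z^2$ edges. A piece that contains no hub is a component of $H$; we output it as a region and forget it.

Every other piece is \emph{owned} by a hub of least degree in it. Each hub numbers the pieces it owns $1,2,\dots$ and puts piece number $\ell$ in \emph{layer} $\lceil\ell/z\rceil$. The edges incident with large components form layer $0$.

If a hub $v$ lies in a piece numbered $\ell$, then $\ell$ is at most the degree of the owner, and hence at most $\deg v$. So $v$ occurs in at most $1+\lceil\deg v/z\rceil\le3\deg v/z$ layers. Every other vertex occurs in one layer. Let $H^*$ be the disjoint union of the layers. It is $t$-thin and contains at most $6k/z$ copies of hubs. A division of $H^*$ therefore gives a division of $H$ whose overlap is larger by at most $6k/z$.

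\emph{Step 2: clusters.} We partition $V(H^*)$ into connected \emph{clusters} of at most $2z^2$ vertices, and assign every edge to a cluster that contains one of its ends.

In layer $0$, each hub copy is a cluster by itself. Each large component is cut into clusters of between $z$ and $2z^2$ vertices, as in~\cite{Fre85}: going up a spanning tree, cut off a subtree whenever it has at least $z$ vertices, and join the remainder at the root to an adjacent subtree. Each edge is assigned to the cluster of a non-hub end.

In any other layer, a cluster consists of a hub copy and the non-hub vertices of the at most $z$ pieces that it owns there. It is assigned the edges of these pieces.

There are $N\le2k/z+6k/z$ clusters, and each is assigned at most $2z^3$ edges.

\emph{Step 3: sampling.} Sample each edge of $H^*$ independently with probability $t^{-a}$. Let $J$ be the simple graph on the clusters in which two clusters are adjacent if a sampled edge joins them. It is $2z^2t$-thin. Ignoring isolated vertices, apply Lemma~\ref{lem:slow} to $J$ with $r=2^{t/2}$ and $D=z^7$. For large $t$ its hypothesis holds, because
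\[
6c\cdot2z^2t\cdot z^{14}\,\omega(k)\le z^{17}<(t/4)^{\gamma}\le g\bigl(r/(3D)\bigr).
\]
The expected time is $O(kt^{-a}\omega(k)\log k)=O(k)$. The overlap is $O(kt^2/z^7)$, which is at most $k/z^6$.

\emph{Label} each cluster by one region of $J$ that contains it, and give each isolated cluster a label of its own. Each edge of $H^*$ inherits the label of the cluster it is assigned to. The edges with a common label form one output region. It has at most $2r\cdot2z^3\le2^t$ edges.

\emph{The overlap.} Let $\Gamma$ be the set of pairs $(Y,\ell)$ such that $\ell$ is not the label of the cluster $Y$, but some sampled edge with label $\ell$ has an end in $Y$. Such an edge is assigned to a cluster $Y'\ne Y$.

If $Y'$ lies in only one region of $J$, that region is $\ell$ and it contains $Y$ as well. There are at most $k/z^6$ such pairs $(Y,\ell)$. Otherwise $Y'$ is one of the at most $k/z^6$ clusters that lie in several regions, and each of these accounts for at most $2z^3$ pairs. Hence $|\Gamma|\le3k/z^3$.

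Call an edge with label $\ell$ \emph{missed} if it has an end in a cluster $Y$ whose label is not $\ell$ and $(Y,\ell)\notin\Gamma$. No sampled edge is missed. The set of missed edges is determined by the cluster labels and by $\Gamma$. Naming the labels by numbers in $\{1,\dots,N\}$, there are at most
\[N^N(N^2+1)^{3k/z^3}=2^{O((k/z)\log k)}\]
possibilities for these data, and this list of possibilities does not depend on the sample. A fixed set of $y$ edges avoids the sample with probability at most $\exp(-yt^{-a})$. By a union bound, with probability at least $1/2$ the number of missed edges is $O(t^a(k/z)\log k)=O(k/t^6)$.

A vertex of a cluster $Y$ lies in a region $\ell$ only if $\ell$ is the label of $Y$, or $(Y,\ell)\in\Gamma$, or the vertex has a missed edge with label $\ell$. With probability at least $1/2$, the overlap in $H$ is therefore at most
\[6k/z+2z^2|\Gamma|+O(k/t^6)\le k/t^5.\]
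We compute the overlap in $O(k)$ time and repeat Step 3 until it meets this bound.
\end{proof}

\subsection{Recursive division}\label{ssec:rec}
Let $t_1$ be a sufficiently large constant power of $2$, and set
\[
\begin{array}{lll}
t_{i+1}=2t_i,&x_i=2^{\varepsilon t_i/20}&\text{under (P)},\\[2pt]
t_{i+1}=t_i^2,&x_i=t_i&\text{under (L)}.
\end{array}
\]
Let $h$ be the first index with $2^{t_h}\ge m$. Then $t_h=O(\log^2m)$.

\begin{theorem}\label{thm:division}
A recursive division of $G$ with scales $2t_1,\dots,2t_h$ can be computed in $O(m)$ time, deterministically under (P) and in expectation under (L). Its level-$i$ overlap is $O(m/x_i)$ under (P) and $O(m/t_i^4)$ under (L).
\end{theorem}
\begin{proof}
For $i<h$, let $j(i)$ be the largest index with $\Lambda_{j(i)}\le x_i$, and put $H_i=G_{j(i)}$. This graph is $x_i$-thin.

For $i=h-1,\dots,1$ we compute a division $\cP'_i$ of $H_i$ into regions of at most $2^{t_i}$ edges. If $i=h-1$, start from a single region. Otherwise start from the pull-back of $\cP'_{i+1}$ to $H_i$, which takes $O(|H_i|)$ time because the sizes of the $G_j$ fall geometrically. In both cases the starting regions have at most $2^{t_{i+1}}x_{i+1}\le2^{2t_{i+1}}$ edges, by Lemma~\ref{lem:contract}(c). We divide each starting region that has more than $2^{t_i}$ edges. Let $y_i$ be the total overlap this adds.

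\emph{Under (P)}, use Lemma~\ref{lem:slow} with $k=2^{4t_i}$, $r=2^{t_i}$, $W=x_i$ and $D=x_i^3$. For large $t_1$ its hypothesis holds, because $g(r/(3D))\ge2^{\varepsilon t_i/2}=x_i^{10}$ and $\omega(k)=x_i^{o(1)}$. So $y_i=O(mt_i/x_i^3)$. By Lemma~\ref{lem:sequence} the time is $O(m\,x_i^{-1/(20\xi)+o(1)})$, which sums to $O(m)$.

\emph{Under (L)}, use Lemma~\ref{lem:fast} with $t=t_i$. So $y_i\le m/t_i^5$. By Lemma~\ref{lem:sequence} the expected time is $O(m/\log t_i)=O(m/2^i)$, which again sums to $O(m)$.

Let $\cP_i$ be the pull-back of $\cP'_i$ to $G$, and let $\cP_h$ have a single region. These divisions are nested, and the regions of $\cP_i$ have at most $2^{t_i}x_i\le2^{2t_i}$ edges. The tree of regions was built along the way. So only $\cP'_1$ has to be pulled back explicitly, after which we discard the regions that receive no edge.

Finally, Lemma~\ref{lem:contract}(d) gives
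\[
\ov(\cP_i)\le\sum_{l=i}^{h-1}\Lambda_{j(l)}\,y_l\le\sum_{l=i}^{h-1}x_ly_l,
\]
which is $O(m/x_i)$ under (P) and $O(m/t_i^4)$ under (L).
\end{proof}

\subsection{Edge relaxation}\label{ssec:relax}
The next lemma holds for every connected graph. The hierarchy of heaps, the step budgets and the notion of stability come from HKRS~\cite{HKRS}, and splitting vertices along the division appears in~\cite{TM}. Our change is to subdivide each connection between two regions and to place the new vertex in the heap of their lowest common ancestor. With Fibonacci heaps, this keeps repeated relaxations cheap.

\begin{lemma}\label{lem:relax}
Given a recursive division of $G$ with scales $\tau_1<\dots<\tau_h$ and overlaps $b_1,\dots,b_h$, SSSP can be solved deterministically in time
\[O\Bigl(m\tau_1+\sum_{i=1}^{h-1}3^i\tau_{i+1}(b_i+1)\Bigr).\]
\end{lemma}
\begin{proof}
\emph{The network.} Order the edges by a depth-first traversal of the tree of regions. For each edge $e=uv$, create two \emph{ends} $u_e$ and $v_e$, joined by the one or two input arcs on $e$. Whenever $e$ and $e'$ are consecutive among the edges at $v$, create a \emph{link}, joined to $v_e$ and to $v_{e'}$ by zero-weight arcs in both directions. This preserves distances.

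Attach the new vertices to the tree as \emph{leaves}. An end becomes a child of the level-$1$ region containing its edge. A link becomes a child of the lowest region containing both $e$ and $e'$. There are fewer than $4m$ leaves, each of out-degree at most $3$. A level-$i$ region has at most $4\cdot2^{\tau_i}$ children.

The edges of a region are consecutive in our order, so exactly $b_i$ links are attached above level $i$. An arc \emph{enters} a region if its head is below the region and its tail is not. An arc entering a level-$i$ region starts at one of these $b_i$ links, so there are at most $2b_i$ such arcs in all. By Observation~\ref{obs:connected}, there are at most $b_i+1$ regions at level $i$. Finding the parent of each link by walking up the tree, we build the network in $O(m+\sum_i(b_i+1))$ time.

\emph{The algorithm.} Every leaf has a distance label, initially $\infty$. One end of the source gets label $0$ and is \emph{active}. To \emph{scan} a leaf, deactivate it, relax its outgoing arcs, and activate every head whose label strictly decreases. For a tree node $X$, let $\key(X)$ be the least label of an active leaf at or below $X$, or $\infty$ if there is none.

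To \emph{visit} a leaf is to scan it. To visit a region $R$ at level $i<h$, perform
\[\alpha_i=\lceil2\tau_{i+1}/\tau_i\rceil\le3\tau_{i+1}/\tau_i\]
\emph{steps}, stopping early if $\key(R)=\infty$. A step visits a child of $R$ with least key; we call it a level-$i$ step. The algorithm visits the root, performing steps until its key is $\infty$.

Every finite label is the length of a simple path, and every step leads to a scan, so the algorithm terminates. At that point all arcs are relaxed, so the labels are the distances.

Each region keeps its children of finite key in a Fibonacci heap~\cite{FT}. A child is extracted when its visit begins, and is reinserted afterwards if its key is finite. When a scan of $u$ lowers the label of $v$, we update the heap entries of $v$ and of its ancestors strictly below the lowest common ancestor of $u$ and $v$. The remaining ancestors are being visited and have no entries.

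If $u$ is an end, the parent of $v$ is an ancestor of $u$, so this is one insertion or decrease-key. If $u$ is a link attached at level $i$, it is at most $i\le\tau_i$ such operations. Hence a level-$i$ step takes $O(\tau_i)$ amortized time, not counting the steps nested inside it.

\emph{Stable visits.} We regard scans as instantaneous. Since weights are non-negative, scanning a leaf below $X$ never decreases $\key(X)$. Call a visit of $X$ \emph{stable} if $\key(X)$ never again drops below its value at the \emph{start} of the visit. Call a visit of a level-$i$ region $R$, for $i<h$, \emph{regular} if it makes $\alpha_i$ steps and $\key(R)$ never again drops below its value at the \emph{end} of the visit. A stable visit of such a region that is not regular is \emph{exceptional}. We need three facts.
\begin{enumerate}[(1)]
\item \emph{A leaf has at most one stable visit.} After a scan, it becomes active again only with a smaller label.

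\item \emph{Each step of the root visit, or of a regular visit, starts a stable visit.} Let the step belong to a visit of $R$ and choose the child $X$, so that $\key(X)=\key(R)=y$. Then $\key(R)\ge y$ for the rest of the visit of $R$, and by regularity also afterwards. Moreover $\key(X)\ge\key(R)$ at all times.

\item \emph{There are at most $3b_i+1$ exceptional visits at level $i$.} Let $A$ be an exceptional visit of $R$. Suppose first that $\key(R)$ never drops below its value at the end of $A$. Then $A$ stopped early with key $\infty$, so it is the last visit of $R$. There are at most $b_i+1$ such visits.

Otherwise, let $\mu$ be the least value of $\key(R)$ after $A$, and let $\sigma$ be the first scan after $A$ that makes $\key(R)=\mu$. This scan lowers a label to $\mu$ along an arc $f$ entering $R$. Charge $A$ to $f$. By the choice of $\mu$, that label never decreases again, so $\sigma$ is the last scan that lowers a label along $f$.

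If a later visit of $R$ were charged to $f$, it would have the same scan $\sigma$. It would then start between $A$ and $\sigma$, with key greater than $\mu$, and so would not be stable. Hence each of the at most $2b_i$ entering arcs is charged at most once.
\end{enumerate}

\emph{Counting steps.} Call the steps of the root visit \emph{good}, and also the steps of any regular visit started by a good step. Let $s_i$ be the number of good level-$i$ steps. By (2), every good step starts a stable visit. By (1), $s_1\le4m$.

A good step at level $i+1$ starts a stable visit of a link, an exceptional visit, or a regular visit. There are at most $b_i$, $3b_i+1$ and $s_i/\alpha_i$ of these, respectively. So
\[s_{i+1}\tau_{i+1}\le\tfrac12s_i\tau_i+(4b_i+1)\tau_{i+1}.\]
Summing over $i$, the good steps take $O(\sum_is_i\tau_i)=O(m\tau_1+\sum_{i<h}(b_i+1)\tau_{i+1})$ time.

Every other step is nested in an exceptional visit. For $j\le i$, a level-$i$ visit contains at most $\alpha_j\cdots\alpha_i\le3^{i-j+1}\tau_{i+1}/\tau_j$ steps of level $j$. So it takes $O(3^i\tau_{i+1})$ time, and (3) completes the proof.
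\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Consider $n$-vertex simple directed graphs with non-negative real edge weights.
\begin{enumerate}[(a)]
\item For all fixed $c>0$ and $\varepsilon\in(0,1)$, SSSP can be solved in deterministic $O(n)$ time on the graphs that satisfy (P).
\item There is an absolute constant $\gamma$ such that, for every fixed $c>0$, SSSP can be solved in $O(n)$ expected time on the graphs that satisfy (L). The output is always correct.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:relax} to the recursive division of Theorem~\ref{thm:division}, with $\tau_i=2t_i$. Since $t_i\ge2^i$ and $t_h=O(\log^2m)$, we have $\sum_{i<h}3^i\tau_{i+1}=\log^{O(1)}m$. The sum $\sum_i3^i\tau_{i+1}b_i$ is $O(m\sum_i3^it_i2^{-\varepsilon t_i/20})$ under (P) and $O(m\sum_i3^i/t_i^2)$ under (L). Both are $O(m)$, and $m=O(n)$ by Lemma~\ref{lem:density}.
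\end{proof}

\section{SSSP for geometric graph classes}\label{sec:classes}
Criteria (I) and (IV) of~\cite{GSW} imply (P) with $\varepsilon=1/d$. So Theorem~\ref{thm:main}(a) covers every class in that framework. To apply it, one only needs a separator theorem for induced subgraphs, since deleting edges preserves separators.

\begin{corollary}
With all parameters fixed, SSSP can be solved in deterministic linear time in each of the following classes, without a geometric representation or drawing:
\begin{enumerate}[(i)]
\item $\tau$-lanky graphs in Euclidean or doubling metrics;
\item intersection graphs of $k$-ply systems of balls, or of axis-parallel cubes, in $\mathbb R^d$;
\item intersection graphs of low-density families of objects in $\mathbb R^d$;
\item graphs that can be drawn on a fixed surface with at most $k$ crossings per edge;
\item any class of polynomial expansion.
\end{enumerate}
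\end{corollary}
\begin{proof}
Criterion (P) holds by~\cite{LT} for (i), by~\cite{MTTV,SW} for (ii), by~\cite{HQ} for (iii), by~\cite{DEW} for (iv), and by~\cite{DN} for (v).
\end{proof}

Items (i) and (ii) are the classes treated in~\cite{GSW}. For them, what is new is that the algorithm is deterministic and reads only the graph.

\section{SSSP for smaller exponents}\label{sec:exponent}
The large value of $\gamma$ in Theorem~\ref{thm:main}(b) is needed only to \emph{find} the recursive division. The division depends on neither the weights nor the directions.

\begin{theorem}
Fix $c>0$ and $\gamma>2$. Every graph that satisfies (L) with exponent $\gamma$ has a linear-size data structure, depending only on the unweighted graph, with which SSSP can be solved in deterministic linear time for any source and any non-negative weights.
\end{theorem}
\begin{proof}
Treat each component of the underlying graph separately. As at the start of Section~\ref{sec:main}, a subgraph with $k\ge2$ edges has treewidth $O(k/\log^\gamma k)$. Split the edge set recursively in two using Fact~\ref{fact:tw}. Let $\tau_1=2$ and $\tau_{i+1}=\lceil\tau_i^{\gamma/2}\rceil$, and let $\cP_i$ consist of the maximal sets in the recursion that have at most $2^{\tau_i}$ edges.

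Charge the overlap of each split evenly to the edges being split. In $\cP_i$, each edge is charged
\[O\Bigl(\sum_{j\ge0}\bigl(\tau_i+j\log\tfrac32\bigr)^{-\gamma}\Bigr)=O(\tau_i^{1-\gamma}).\]
Hence $\sum_i3^i\tau_{i+1}b_i=O(m\sum_i3^i\tau_i^{1-\gamma/2})=O(m)$, because $\tau_i$ grows doubly exponentially. Also $\sum_{i<h}3^i\tau_{i+1}=\log^{O(1)}m$. The data structure is the tree of regions, and Lemma~\ref{lem:relax} applies.
\end{proof}

In the other direction, a small exponent would have consequences for all graphs.

\begin{proposition}
Let $\gamma>0$. Suppose that, for every $c$, SSSP takes linear time on the graphs that satisfy (L) with exponent $\gamma$. Then SSSP takes $O(n+m\log^\gamma m)$ time on every directed graph with $m\ge2$ arcs.
\end{proposition}
\begin{proof}
Discard the isolated vertices. Replace each arc by a directed path with $\ell=\lceil\log^\gamma m\rceil$ inner vertices, whose first arc carries the weight and whose other arcs have weight zero.

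A $k$-vertex subgraph contains at most $k/\ell$ of these paths in full. Deleting their endpoints leaves a forest, so the subgraph has a balanced separator of size at most $2k/\ell+1$. Since $k=O(m\ell)$, we have $\log^\gamma k=O(\ell)$, so this size is $O(k/\log^\gamma k)$. The new graph thus satisfies (L) with a constant $c$ that depends only on $\gamma$. It has size $O(m\ell)$.
\end{proof}

For $\gamma\le1/2$, this would improve on the bounds of~\cite{DMSY,GZ,Cai} for sparse directed graphs. We leave open the exponents between $1/2$ and our constant, and whether Theorem~\ref{thm:main}(b) can be made deterministic.

\end{document}
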